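\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Mcb}{\mathcal M^{\mathrm{cb}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Spectral sets and normal dilations up to similarity}
\author{Claude}
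\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A20, 47A25; Secondary 46J10, 46L07}
\keywords{Spectral set, rational dilation, similarity, completely bounded map, peak point}

\begin{document}

\begin{abstract}
Let the compact set $X\subset\mathbb C$ be a spectral set for a Hilbert
space operator $T$. We prove that $T$ need not be similar to an operator
with a normal $\partial X$-dilation. A counterexample exists whenever some
point of $\partial X$ is not a peak point for $R(X)$. If
$\mathbb C\setminus X$ has at most $n$ components, such a similarity exists
by a theorem of Douglas and Paulsen. We prove that the least condition number
$\mathfrak K_n$ which suffices for all such $X$ and $T$ satisfies
\[
 \sqrt{n/2}\leq\mathfrak K_n\leq C\sqrt n,
\]
where $C$ is an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\C$ be compact and non-empty. Write $\Rat(X)$ for the rational
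functions with poles off $X$, $R(X)$ for their closure in $C(X)$, and
$\norm{\cdot}_X$ for the supremum norm. For a bounded operator $T$ on a
Hilbert space $H$ with $\sigma(T)\subset X$, put
\[
 \M_X(T)=\sup\{\norm{f(T)}:f\in\Rat(X),\ \norm f_X\leq1\}.
\]
The same supremum over matrix-valued rational functions of all sizes is
denoted by $\Mcb_X(T)$. The set $X$ is a spectral set for $T$ if
$\M_X(T)=1$, and a complete $K$-spectral set if $\Mcb_X(T)\leq K$. A normal
$\partial X$-dilation of $T$ is a normal operator $U$ on a Hilbert space
containing $H$ such that $\sigma(U)\subset\partial X$ and
$f(T)=P_Hf(U)|_H$ for all $f\in\Rat(X)$.

Arveson \cite{Arveson1972} showed that such a dilation exists exactly when
$\Mcb_X(T)=1$. The rational dilation problem asks whether $\M_X(T)=1$ is
already sufficient. This is so for the disk, by Sz.-Nagy's theorem, and more
generally when $\C\setminus X$ is connected, by the theorem of Berger, Foias
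and Lebow (see \cite[Chapter~4]{Paulsen2002}). Agler \cite{Agler1985} proved
it for the annulus. Counterexamples on triply connected domains were found by
Dritschel and McCullough \cite{DritschelMcCullough2005} and by Agler, Harland
and Raphael \cite{AglerHarlandRaphael2008}.

All of these counterexamples disappear after a similarity. By Paulsen's
theorem \cite{Paulsen1984}, $\Mcb_X(T)$ is the least condition number
$\kappa(S)=\norm S\norm{S^{-1}}$ for which $S^{-1}TS$ has a normal
$\partial X$-dilation. Douglas and Paulsen \cite{DouglasPaulsen1986} proved
that
\begin{equation}\label{eq:question}
 \M_X(T)=1\quad\Longrightarrow\quad\Mcb_X(T)<\infty
\end{equation}
when $\C\setminus X$ has finitely many components, with a bound that is
linear in their number; see also \cite[Chapter~11]{Paulsen2002}. Their
theorem leaves open whether \eqref{eq:question} holds for every compact set,
and we know of no earlier answer. Pisier's solution of the Halmos problem
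\cite{Pisier1997} shows that $\M_X(T)<\infty$ is not sufficient. It takes
place on the disk, however, where \eqref{eq:question} is true. For estimates
on intersections of disks we refer to \cite{BBC2009,Tsikalas2026}, and for
recent work on complete bounds to \cite{PutinarTsikalas2026}.

Our main result, Theorem \ref{thm:main}, answers the question in the
negative. The implication \eqref{eq:question} fails for every $X$ whose
boundary contains a non-peak point for $R(X)$. One such set is the closure
of a domain, namely
\begin{equation}\label{eq:example}
 X=\{\abs z\leq1\}\setminus\bigcup_{j\geq1}\{\abs{z-2^{-j}}<8^{-j}\}.
\end{equation}
For sets with empty interior, it follows that \eqref{eq:question} holds if
and only if $R(X)=C(X)$. Theorem \ref{thm:growth} then finds the true order
of growth in the theorem of Douglas and Paulsen. Over all spectral sets with
at most $n$ complementary components, the supremum $\mathfrak K_n$ of
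$\Mcb_X(T)$ satisfies
\begin{equation}\label{eq:growth}
 \sqrt{n/2}\leq\mathfrak K_n\leq4\cdot10^4\sqrt{n+1}.
\end{equation}
We do not determine $\mathfrak K_n$ exactly, nor do we describe all sets
satisfying \eqref{eq:question}.

A counterexample must have scalar constant exactly $1$. We obtain this from
an idea of Aouichaoui and O'Loughlin \cite{AouichaouiOLoughlin2026}: a
spectral constant greater than $1$ has an orthogonal extremal pair, so a
similarity of condition number $\gamma$ can multiply it by $\gamma$. Any
estimate which grows more slowly under similarities therefore forces the
constant to be $1$. Section \ref{3} extends this from convex domains to
compact sets. It then applies it to diagonalizable matrices which imitate
the several-variable examples of Parrott \cite{Parrott1970} and Paulsen
\cite{Paulsen1992}, with small holes in $X$ acting as separate variables.
Small holes were used in a related way by Behrens \cite{Behrens1971} and
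Pascoe \cite{Pascoe2025}.

The upper bound in \eqref{eq:growth} involves no function theory beyond a
codimension count. We show in Section \ref{2} that a unital positive map
$\phi$ on a subspace of codimension $g$ in $C(Y,\R)$ satisfies
\[
 \norm\phi_{\mathrm{cb}}\leq4\cdot10^4\sqrt{g+2}.
\]

\section{Finite samples and positive maps}\label{2}

In this section $\norm\cdot_1$ and $\norm\cdot_2$ denote the trace norm and
the Hilbert--Schmidt norm of a matrix. We need two facts from convex
geometry. The first removes a logarithm from a theorem of Talagrand
\cite{Talagrand1990}. This improvement, and the volume inequality behind it,
are due to Reis and Rothvoss \cite{ReisRothvoss2026}. We give a full proof of
the version we use.

\begin{lemma}\label{lem:sampling}
Let $V$ be an $n$-dimensional space of real integrable functions on a measure
space $(Y,m)$, on which $\int\abs h\,dm$ is a norm. There are $L\leq10^6n$
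points $t_j\in Y$ and weights $c_j>0$ such that
\[
 \frac12\int\abs h\,dm\leq\sum_{j=1}^Lc_j\abs{h(t_j)}\leq2\int\abs h\,dm
 \qquad(h\in V).
\]
\end{lemma}

\begin{proof}
Regard $h\mapsto\abs{h(t)}$ as a continuous function on the unit sphere of
$V$. Its Bochner integral over $t$ is the constant $1$, which therefore lies
in the closed convex cone generated by these functions. Hence some finite
sample satisfies the inequalities with constants $3/4$ and $5/4$. We show how
to shorten a sample of length $L>10^6n$.

Identify $V$ with $\R^n$ and write $c_jh(t_j)=\ip{a_j}h$. The $a_j$ span
$\R^n$, and we may assume that they are non-zero. For $w\in\R^L$ let
\[
 Z(w)=\Bigl\{y\in\R^n:\ip yh\leq\sum_jw_j\abs{\ip{a_j}h}
 \text{ for all }h\in\R^n\Bigr\}.
\]
This set is compact, convex and symmetric, and possibly empty. It increases
with $w$, and its volume $v(w)$ is upper semicontinuous. If $v(w)>0$, let
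$p_j(w)v(w)$ be $2\abs{a_j}$ times the $(n-1)$-dimensional volume of the
projection of $Z(w)$ onto $a_j^\perp$.

Take a chord of $Z(w)$ parallel to $a_j$ and lengthen it by $t\abs{a_j}$ at
each end, shortening it if $t<0$. The result lies in $Z(w+te_j)$. Integration
over the chords gives
\begin{equation}\label{eq:chord}
 v(w+te_j)\geq v(w)\bigl(1+tp_j(w)\bigr)\qquad(t\in\R).
\end{equation}
Put $\one=(1,\dots,1)$. The projections increase with $w$, so applying
\eqref{eq:chord} to each coordinate in turn gives
\begin{equation}\label{eq:all-chords}
 v(w+t\one)\geq v(w)\Bigl(1+t\sum_jp_j(w)\Bigr)\qquad(t\geq0).
\end{equation}

Set $\beta=n/L$ and $\eta=\sqrt{nL/2}$. The function
\[
 G(u,s)=v(u\one+s)\,v(u\one-s)\exp\bigl(\beta\abs s^2-\eta u\bigr),
 \qquad u\geq0,\quad s\in[-1,1]^L,
\]
is upper semicontinuous and tends to $0$ as $u\to\infty$. It thus attains a
positive maximum at some $(u,s)$. Both sets $Z(u\one\pm s)$ then contain
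$0$, which means that
\begin{equation}\label{eq:discrepancy}
 \Bigl|\sum_js_j\abs{\ip{a_j}h}\Bigr|\leq u\sum_j\abs{\ip{a_j}h}
 \qquad(h\in\R^n).
\end{equation}
In particular, $Z(u\one\pm s)\subseteq2uZ(\one)$. Write $u=\tau n/\eta$.
The inequality $G(u,s)\geq G(n/\eta,0)$ now gives $\tau\leq2+2\log(2\tau)$.
Hence $\tau\leq8$ and $u\leq12\sqrt{n/L}$.

Let $p_j^\pm=p_j(u\one\pm s)$. Increasing $u$ cannot increase $G$, so
\eqref{eq:all-chords} implies $\sum_j(p_j^++p_j^-)\leq\eta$. If
$\abs{s_j}<1$, then \eqref{eq:chord} and maximality give
\[
 \log(1+tp_j^+)+\log(1-tp_j^-)+\beta(2s_jt+t^2)\leq0
\]
for all small real $t$. The second derivative at $0$ is therefore
non-positive, whence $p_j^++p_j^-\geq\sqrt{2\beta}$. There are at most
$\eta/\sqrt{2\beta}=L/2$ such indices. After replacing $s$ by $-s$ if
necessary, at least $L/4$ of the $s_j$ equal $-1$.

The weights $(1+s_j)c_j$ thus define a sample of length at most $3L/4$. By
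\eqref{eq:discrepancy}, its sums are between $1-u$ and $1+u$ times the old
ones. Repeat this until the length is at most $10^6n$. The successive values
of $u$ add up to at most
\[
 12\cdot10^{-3}\sum_{k\geq0}(3/4)^{k/2}<\frac1{10},
\]
so the final sample has the required property.
\end{proof}

The second fact is the main theorem of Ball and Prodromou
\cite{BallProdromou2009}.

\begin{lemma}\label{lem:cube}
For every subspace $E\subseteq\R^L$ there is a probability measure $P$ on
$E\cap[-1,1]^L$ such that $\int\xi\otimes\xi\,dP(\xi)$ dominates the identity
on $E$. In particular, the trace of a non-negative quadratic form on $E$ is
at most its maximum on $E\cap[-1,1]^L$.
\end{lemma}

\begin{theorem}\label{thm:positive}
Let $Y$ be a compact Hausdorff space. Let $\mathcal S\subseteq C(Y,\R)$ be a
subspace which contains the constants and whose closure has codimension
$g<\infty$. If $\phi\colon\mathcal S\to B(H)$ is real-linear, unital and
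positive, then
\[
 \Bigl\|\sum_i\phi(h_i)\otimes M_i\Bigr\|
 \leq4\cdot10^4\sqrt{g+2}\;\max_{t\in Y}\Bigl\|\sum_ih_i(t)M_i\Bigr\|
\]
for all $r\geq1$ and all finite families $h_i\in\mathcal S$ and
$M_i\in M_r(\C)$.
\end{theorem}

\begin{proof}
The operators $\phi(h)$ are self-adjoint. Replacing $M_i$ by
$\left(\begin{smallmatrix}0&M_i\\M_i^*&0\end{smallmatrix}\right)$ changes
neither side, so we may assume that the $M_i$ are Hermitian. It is then
enough to estimate the quadratic form of the operator on the left at a unit
vector $\sum_kx_k\otimes e_k$. This equals $\sum_i\tr(\Phi(h_i)M_i)$, where
\[
 \Phi(h)=\bigl[\ip{\phi(h)x_k}{x_l}\bigr]_{k,l=1}^r.
\]
The map $\Phi$ is positive and $\tr\Phi(1)=1$.

By the Hahn--Banach theorem, $\Phi$ is represented by a Hermitian
matrix-valued measure. Choose a finite positive measure $m$ with respect to
which this measure and all real measures annihilating $\mathcal S$ are
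absolutely continuous. Let $B$ be the density of the former, and let $N$ be
the $g$-dimensional space of densities of the latter. Thus
\[
 \Phi(h)=\int hB\,dm\quad(h\in\mathcal S),\qquad
 \int\tr B\,dm=1,\qquad\int\nu\,dm=0\quad(\nu\in N).
\]
These identities persist if a Hermitian-valued element of
$N\otimes M_r(\C)$ is added to $B$. It suffices to show that, after such a
change,
\begin{equation}\label{eq:goal}
 \int\norm B_1\,dm\leq40\sqrt L,\qquad\text{where }L=10^6(g+2).
\end{equation}

Fix a basis $\nu_1,\dots,\nu_g$ of $N$. Delete a null set from $Y$ so that
$(B,\nu_1,\dots,\nu_g)$ takes all its values in its essential range. Any
non-strict inequality between continuous functions of this vector then holds
everywhere as soon as it holds almost everywhere.

For $\zeta\in\C^r$, the positive functional $\ip{\Phi(\cdot)\zeta}\zeta$ on
$\mathcal S$ is represented by a positive measure. Hence
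$\ip{B\zeta}\zeta+\nu\geq0$ for some $\nu\in N$. Consequently, for every
positive measure $e$ which integrates $B$ and the functions in $N$,
\begin{equation}\label{eq:positivity}
 \int\nu\,de=0\ \text{ for all }\nu\in N
 \quad\Longrightarrow\quad\int B\,de\geq0.
\end{equation}

We use one sample to choose $B$ and a second to estimate it. Apply Lemma
\ref{lem:sampling} to $V=N+\R\tr B$, obtaining $(t_j,c_j)_{j\in I}$. The map
$\nu\mapsto(c_j\nu(t_j))_{j\in I}$ is injective on $N$. Let $\Pi$ be the
orthogonal projection of $\R^I$ onto its range, acting entrywise on tuples of
matrices. By subtracting a Hermitian-valued element of $N\otimes M_r(\C)$
from $B$, we arrange that
\begin{equation}\label{eq:fit}
 \Pi\bigl(c_jB(t_j)\bigr)_{j\in I}=0.
\end{equation}
This affects neither $V$ nor \eqref{eq:positivity}. Now apply the lemma to
$V+\R\norm{B(\cdot)}_1$, obtaining $(t_j,c_j)_{j\in J}$, with the index set
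$J$ disjoint from $I$. Both $I$ and $J$ have at most $L$ elements.

The functional $h\mapsto\sum_{j\in I\cup J}c_jh(t_j)$ has norm at most $4$ on
$V\subseteq L^1(m)$. It therefore equals $\int hk\,dm$ for a real function
$k$ with $\abs k\leq4$. The positive measure
\[
 e=\sum_{j\in I\cup J}c_j\delta_{t_j}+(4-k)m
\]
agrees with $4m$ on $V$. By \eqref{eq:positivity}, the matrix
$D=\int B\,de$ is positive, and $\tr D=4$. Define
\[
 E=\Bigl\{\xi\in\R^{I\cup J}:\sum_j\xi_jc_j\nu(t_j)=0
 \text{ for all }\nu\in N\Bigr\},
 \qquad u(\xi)=\sum_j\xi_jc_jB(t_j).
\]
If $\xi\in E$ and $\max_j\abs{\xi_j}\leq1$, then \eqref{eq:positivity}
applies to $e\pm\sum_j\xi_jc_j\delta_{t_j}$ and gives $-D\leq u(\xi)\leq D$.
Put $v(\xi)=D^{-1/2}u(\xi)$, where the inverse is taken on the range of $D$.
Then $u=D^{1/2}v$ on $E$, and $\norm{v(\xi)}_2\leq\norm{D^{1/2}}_2=2$ for
these $\xi$. Let $Q$ be the orthogonal projection onto $E$ and set
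$v_j=v(Qe_j)$. Lemma \ref{lem:cube} yields
\begin{equation}\label{eq:HS}
 \sum_{j\in I\cup J}\norm{v_j}_2^2\leq4.
\end{equation}

The space $E^\perp$ consists of the vectors $(c_j\nu(t_j))_j$ with
$\nu\in N$. Splitting $(c_jB(t_j))_j$ along $E$ and $E^\perp$, we find
$\Lambda\in N\otimes M_r(\C)$ with
\[
 c_jB(t_j)=D^{1/2}v_j+c_j\Lambda(t_j)\qquad(j\in I\cup J).
\]
Define $\Gamma\in N\otimes M_r(\C)$ by
$(c_j\Gamma(t_j))_{j\in I}=\Pi(v_j)_{j\in I}$. Apply $\Pi$ to the identities
indexed by $I$. By \eqref{eq:fit} and injectivity,
$\Lambda=-D^{1/2}\Gamma$.

The norm $\norm\cdot_2$ is a multiple of an average of absolute values of
real-linear functionals. The sampling inequalities on $N$ therefore also hold
for $\norm{\Gamma(\cdot)}_2$. With \eqref{eq:HS} and the Cauchy--Schwarz
inequality, they give
\[
 \sum_{j\in J}c_j\norm{\Gamma(t_j)}_2
 \leq4\sum_{j\in I}c_j\norm{\Gamma(t_j)}_2\leq8\sqrt L.
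\]
Finally, $\norm{D^{1/2}Z}_1\leq2\norm Z_2$ for every matrix $Z$, and so
\[
 \int\norm B_1\,dm
 \leq2\sum_{j\in J}c_j\norm{B(t_j)}_1
 \leq4\sum_{j\in J}\bigl(\norm{v_j}_2+c_j\norm{\Gamma(t_j)}_2\bigr)
 \leq40\sqrt L.
\]
This is \eqref{eq:goal}.
\end{proof}

\section{Extremal pairs and spectral sets}\label{3}

In this section $X\subset\C$ is an arbitrary compact set and $A$ is a square
matrix with $\sigma(A)\subset X$. The orthogonality in the next lemma goes
back to \cite{CaldwellGreenbaumLi2018}; see also
\cite[Theorem~4.1]{BickelEtAl2020}. Since an extremal function need not exist
in $R(X)$, we work with an extremal matrix.

\begin{lemma}\label{lem:extremal}
Suppose that $1<\M_X(A)<\infty$, and let $\mathcal B$ be the closure of
$\{f(A):f\in\Rat(X),\ \norm f_X\leq1\}$. There are $B\in\mathcal B$ and unit
vectors $x,y$ with
\[
 Bx=\M_X(A)y,\qquad\ip xy=0.
\]
\end{lemma}

\begin{proof}
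Write $M=\M_X(A)$. By compactness, some $B\in\mathcal B$ has norm $M$. Take
unit vectors with $Bx=My$ and $B^*y=Mx$. Composition with automorphisms of
the disk shows that, for $\abs w<1/M$, the set $\mathcal B$ contains
\[
 B_w=(B+wI)(I+\overline wB)^{-1}=B+wI-\overline wB^2+O(\abs w^2).
\]
As $\ip{B^2x}y=M^2\ip yx$, we obtain
\[
 M\geq\re\ip{B_wx}y=M+(1-M^2)\re\bigl(w\ip xy\bigr)+O(\abs w^2).
\]
Since $M>1$ and the argument of $w$ is arbitrary, $\ip xy=0$.
\end{proof}

For convex domains, part (1) below is
\cite[Theorem~3.2]{AouichaouiOLoughlin2026}, and we use the same similarity.
Part (2) can also be deduced from M\"obius invariance, as is customary for
Parrott-type examples.

\begin{theorem}\label{thm:amplification}
\leavevmode
\begin{enumerate}
\item If $1<\M_X(A)<\infty$ and $\gamma\geq1$, then
\[
 \max_{\kappa(S)\leq\gamma}\M_X(S^{-1}AS)=\gamma\M_X(A).
\]
\item If there is a point $z_0\in X$ such that
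\[
 \norm{f(A)-f(z_0)I}\leq\norm f_X\qquad(f\in\Rat(X)),
\]
then $X$ is a spectral set for $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
\begin{enumerate}
\item
Clearly $\M_X(S^{-1}AS)\leq\kappa(S)\M_X(A)$. With $B,x,y$ as in Lemma
\ref{lem:extremal}, let $S$ multiply $x$ by $\gamma^{1/2}$, multiply $y$ by
$\gamma^{-1/2}$, and fix $\{x,y\}^\perp$. Then $\kappa(S)=\gamma$ and
\[
 \M_X(S^{-1}AS)\geq\norm{S^{-1}BSx}=\gamma\M_X(A).
\]

\item
The hypothesis gives $\M_X(A)\leq2$. Scalar matrices are fixed by
similarities, so it also gives $\M_X(S^{-1}AS)\leq1+\kappa(S)$. If
$\M_X(A)>1$, part (1) would imply $\gamma\M_X(A)\leq1+\gamma$ for every
$\gamma\geq1$. This is false for large $\gamma$.\qedhere
\end{enumerate}
\end{proof}

The Gleason metric on $X$ is
\[
 d(z,w)=\sup\{\abs{f(z)-f(w)}:f\in\Rat(X),\ \norm f_X\leq1\}.
\]
We now construct matrices whose eigenvalues are close in this metric.

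\begin{proposition}\label{prop:construction}
Let $z_0,\dots,z_n\in X$, and let
$0<\varepsilon_j\leq\varepsilon<1/(9n)$ satisfy
$d(z_j,z_0)\leq\varepsilon_j$ for $1\leq j\leq n$. There is a matrix $A$ with
$\sigma(A)=\{z_0,\dots,z_n\}$ and the following properties.
\begin{enumerate}
\item For every $f\in\Rat(X)$,
\[
 \norm{f(A)-f(z_0)I}\leq
 \max_{1\leq j\leq n}\frac{\abs{f(z_j)-f(z_0)}}{\varepsilon_j}.
\]
In particular, $X$ is a spectral set for $A$.
\item If $h_1,\dots,h_n\in\Rat(X)$ and $\sum_j\abs{h_j}\leq1$ on $X$, then
\[
 \Mcb_X(A)\geq\frac{1-3\sqrt{n\varepsilon}}{\sqrt{2n}}
 \Bigl|\sum_{j=1}^n\frac{h_j(z_j)-h_j(z_0)}{\varepsilon_j}\Bigr|.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Take pairwise anticommuting Hermitian unitary matrices $U_1,\dots,U_n$ on
some $\C^p$, for instance the usual tensor products of Pauli matrices. Then
$\tr(U_jU_k)=p\delta_{jk}$. If $Z=\sum_jb_jU_j$, then
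$ZZ^*+Z^*Z=2\sum_j\abs{b_j}^2I$, and hence
\begin{equation}\label{eq:Clifford}
 \Bigl\|\sum_jb_jU_j\Bigr\|\leq\sqrt{2n}\,\max_j\abs{b_j}.
\end{equation}
Put $\tau=(1-3\sqrt{n\varepsilon})/\sqrt{2n}$ and
$t_j=\sqrt{\tau/\varepsilon_j}$. On $\C^p\oplus(\C^p)^n\oplus\C^p$ define
\[
 E_j(x;y_1,\dots,y_n;x')
 =\bigl(0;\,0,\dots,t_jx+y_j,\dots,0;\,t_jU_j(t_jx+y_j)\bigr),
\]
where $t_jx+y_j$ stands in the $j$th middle position. The $E_j$ are
idempotents and $E_jE_k=0$ for $j\neq k$. Set
\[
 A=z_0I+\sum_{j=1}^n(z_j-z_0)E_j.
\]
For $f\in\Rat(X)$ and $c_j=f(z_j)-f(z_0)$, it follows that
\begin{equation}\label{eq:blocks}
 f(A)-f(z_0)I=\sum_jc_jE_j=
 \begin{pmatrix}
  0&0&0\\
  \operatorname{col}(c_jt_jI)&\operatorname{diag}(c_jI)&0\\
  \sum_jc_jt_j^2U_j&\operatorname{row}(c_jt_jU_j)&0
 \end{pmatrix}.
\end{equation}

\begin{enumerate}
\item
By homogeneity, assume that $\abs{c_j}\leq\varepsilon_j$ for all $j$. The
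column, the diagonal and the row in \eqref{eq:blocks} each have norm at most
$\sqrt{n\varepsilon}$. By \eqref{eq:Clifford}, the lower left corner has norm
at most $\tau\sqrt{2n}=1-3\sqrt{n\varepsilon}$. These four bounds add up to
$1$, which proves the inequality. Its right-hand side is at most
$\norm f_X$, so Theorem \ref{thm:amplification}(2) applies.

\item
Let $F=\sum_jh_j\overline{U_j}$, where the bar denotes entrywise conjugation.
Then $\norm F_X\leq1$, and the lower left corner of $F(A)$ is
\[
 \tau\sum_{j,k}\frac{h_j(z_k)-h_j(z_0)}{\varepsilon_k}\,
 U_k\otimes\overline{U_j}.
\]
For the unit vector $\omega=p^{-1/2}\sum_ie_i\otimes e_i$, we have
\[
 \ip{(U_k\otimes\overline{U_j})\omega}\omega
 =\frac1p\tr(U_kU_j)=\delta_{jk}.
\]
Evaluating the quadratic form of the corner at $\omega$ gives the
result.\qedhere
\end{enumerate}
\end{proof}

\section{Application to compact plane sets}\label{4}

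A point $z\in X$ is a peak point for $R(X)$ if some $f\in R(X)$ has $f(z)=1$
and $\abs f<1$ on $X\setminus\{z\}$. The powers of $f$ then show that
$d(z,w)\geq1$ for all $w\neq z$. We use three classical results of Bishop
\cite{Bishop1959} (see \cite[Section~II.11]{Gamelin1969}) and Browder
\cite{Browder1967}.
\begin{enumerate}
\item[(a)] If $z$ is not a peak point, there is a probability measure $\mu$
on $X$ with $\mu(\{z\})=0$ and $f(z)=\int f\,d\mu$ for all $f\in R(X)$.
\item[(b)] If $z$ is not a peak point and $\varepsilon>0$, then
$\{w\in X:d(w,z)<\varepsilon\}$ has area density $1$ at $z$.
\item[(c)] If every point of $X$ is a peak point, then $R(X)=C(X)$.
\end{enumerate}

\begin{lemma}\label{lem:nonpeak}
Suppose that $z_0\in\partial X$ is not a peak point for $R(X)$.
\begin{enumerate}
\item There is a sequence $(w_k)$ in $X\setminus\{z_0\}$ such that
\[
 d(w_k,z_0)\to0,\qquad\frac{\abs{w_k-z_0}}{d(w_k,z_0)}\to0.
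\]
\item There are a subsequence $(z_j)_{j\geq1}$ of $(w_k)$ and functions
$h_j\in\Rat(X)$ such that
\[
 h_j(z_0)=0,\qquad h_j(z_j)\geq\tfrac14d(z_j,z_0),\qquad
 \sum_{j\geq1}\abs{h_j}\leq22\ \text{ on }X.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $z_0=0$, and we write $d(z)=d(z,0)$.
\begin{enumerate}
\item
If there is no such sequence, then for some $0<\varepsilon<1$ and all
$z\in X$,
\begin{equation}\label{eq:gap}
 d(z)<\varepsilon\quad\Longrightarrow\quad d(z)\leq\abs z/\varepsilon.
\end{equation}
The set $K=\{z\in X:d(z)\leq\varepsilon/2\}$ contains $0$. It is compact,
because $d$ is a supremum of continuous functions. Since $0\in\partial X$, we
can choose $a\notin X$ with $\abs a<\varepsilon^2/8$. Let $b$ be a point of
$K$ nearest to $a$. Then $\abs b\leq2\abs a$, so \eqref{eq:gap} gives
$d(b)\leq\varepsilon/4$.

In particular, $b$ is not a peak point. By (b) and the triangle inequality,
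$K$ has density $1$ at $b$. However, $K$ misses the open disk with centre $a$
and radius $\abs{a-b}$, and this disk has density $1/2$ at $b$. This is a
contradiction.

\item
Fix $\varepsilon,r>0$. We claim that for all large $k$ there is
$h\in\Rat(X)$ with
\begin{equation}\label{eq:bump}
 \begin{gathered}
 h(0)=0,\qquad h(w_k)\geq\tfrac14d(w_k),\qquad\norm h_X\leq21,\\
 \abs h\leq\varepsilon\ \text{ on }X\cap\{\abs z\geq r\}.
 \end{gathered}
\end{equation}
The proof uses Vitushkin's localization. Choose $f_k\in\Rat(X)$ with
$\norm{f_k}_X\leq1$ and $\abs{f_k(w_k)-f_k(0)}\geq d(w_k)/2$. After
multiplication by a cutoff equal to $1$ near $X$, we may regard $f_k$ as a
smooth function on $\C$ with $\abs{f_k}\leq2$. For $\rho>0$, take a smooth
$\varphi\colon\C\to[0,1]$ which equals $1$ for $\abs z\leq\rho/2$, vanishes
for $\abs z\geq\rho$, and satisfies $\abs{\bar\partial\varphi}\leq2/\rho$.
With $dA$ denoting area measure, put
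\[
 u_k(z)=\frac1\pi\int
 \frac{f_k(\zeta)\bar\partial\varphi(\zeta)}{z-\zeta}\,dA(\zeta),
 \qquad g_k=\varphi f_k-u_k.
\]
Then $\bar\partial g_k=\varphi\,\bar\partial f_k$ vanishes near $X$, so
$g_k\in R(X)$ by Runge's theorem. We have $\abs{u_k}\leq8$ everywhere, and
$\abs{u_k(z)}\leq8\rho/\abs z$ for $\abs z\geq2\rho$. Thus
\[
 \abs{g_k(z)}\leq10\min\{1,2\rho/\abs z\}.
\]
By (a) and dominated convergence, $g_k(0)\to0$ as $\rho\to0$, uniformly in
$k$. We can therefore fix $\rho$ so that
$\abs{g_k(z)-g_k(0)}\leq\varepsilon/2$ for all $k$ and all $\abs z\geq r$.

The function $u_k$ is holomorphic for $\abs z<\rho/2$, and $w_k\to0$. For
large $k$, Schwarz's lemma gives
\[
 \abs{u_k(w_k)-u_k(0)}\leq32\abs{w_k}/\rho=o(d(w_k)).
\]
Hence $\abs{g_k(w_k)-g_k(0)}\geq d(w_k)/3$ for large $k$. Approximate $g_k$
closely on $X$ by a rational function, subtract its value at $0$, and
multiply by a unimodular constant. This proves \eqref{eq:bump}.

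Now let $r_1=1$. Given $r_j$, choose a later term $z_j$ of the sequence and a
function $h_j$ from \eqref{eq:bump}, with $\varepsilon=2^{-j}$ and $r=r_j$.
Then choose $0<r_{j+1}<r_j$ so that $\abs{h_j}\leq2^{-j}$ on
$X\cap\{\abs z<r_{j+1}\}$. At each point of $X$, at most one index has
$\abs{h_j}>2^{-j}$. Therefore $\sum_j\abs{h_j}\leq22$.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{thm:main}
Let $X\subset\C$ be compact, and suppose that $z_0\in\partial X$ is not a
peak point for $R(X)$. There is an operator $T$ on a separable Hilbert space,
with $T-z_0I$ compact and $\sigma(T)\subset X$, such that
\[
 \M_X(T)=1,\qquad\Mcb_X(T)=\infty.
\]
Thus $X$ is a spectral set for $T$, but no operator similar to $T$ has a
normal $\partial X$-dilation.
\end{theorem}

\begin{proof}
Take $z_j$ and $h_j$ from Lemma \ref{lem:nonpeak}, and put
$\varepsilon_j=d(z_j,z_0)$. For each $n$, choose $n$ indices $j$ so large
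that
\[
 \varepsilon_j\leq\frac1{36n},\qquad
 \abs{z_j-z_0}\leq\frac{\varepsilon_j}n.
\]
Apply Proposition \ref{prop:construction} to these points, with
$\varepsilon=1/(36n)$ and the functions $h_j/22$. We obtain a matrix $A_n$
with
\[
 \M_X(A_n)=1,\qquad\norm{A_n-z_0I}\leq\frac1n,\qquad
 \Mcb_X(A_n)\geq\frac1{2\sqrt{2n}}\cdot\frac n{88}\geq\frac{\sqrt n}{250}.
\]
Let $T=\bigoplus_nA_n$. Then $T-z_0I$ is compact. For $a\notin X$, the
resolvents $(A_n-aI)^{-1}$ have norm at most $1/\operatorname{dist}(a,X)$, so
$\sigma(T)\subset X$. Since $f(T)=\bigoplus_nf(A_n)$ for $f\in\Rat(X)$, we
have $\M_X(T)=1$ and $\Mcb_X(T)=\infty$. Finally, a normal
$\partial X$-dilation of $S^{-1}TS$ would give $\Mcb_X(T)\leq\kappa(S)$.
\end{proof}

\begin{corollary}\label{cor:examples}
\leavevmode
\begin{enumerate}
\item The implication \eqref{eq:question} fails for the set
\eqref{eq:example}.
\item If $X$ has empty interior, then \eqref{eq:question} holds for all $T$
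if and only if $R(X)=C(X)$.
\end{enumerate}
\end{corollary}

\begin{proof}
\begin{enumerate}
\item
Let $\mu$ be the measure $dz/(2\pi iz)$ on the boundary circles of $X$, with
their boundary orientation. It has no atoms, and it is finite because
$\sum_j8^{-j}/(2^{-j}-8^{-j})<\infty$. Cauchy's formula gives
$f(0)=\int f\,d\mu$ on $\Rat(X)$, and hence on $R(X)$. A function $f$ peaking
at $0$ would satisfy $1=\int f^k\,d\mu\to0$. So the boundary point $0$ is not
a peak point, and Theorem \ref{thm:main} applies.

\item
Here $X=\partial X$. If $R(X)\neq C(X)$, combine (c) with Theorem
\ref{thm:main}. If $R(X)=C(X)$ and $\M_X(T)=1$, the functional calculus
extends to a unital contractive homomorphism of $C(X)$. This is a
$*$-homomorphism, so $T$ is normal and $\Mcb_X(T)=1$.\qedhere
\end{enumerate}
\end{proof}

For $n\geq1$, let $\mathfrak K_n$ be the supremum of $\Mcb_X(T)$ over all
compact sets $X$ such that $\C\setminus X$ has at most $n$ components, and
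all operators $T$ having $X$ as a spectral set. Our last result gives its
order of growth.

\begin{theorem}\label{thm:growth}
For every $n\geq1$,
\[
 \sqrt{n/2}\leq\mathfrak K_n\leq4\cdot10^4\sqrt{n+1}.
\]
The lower bound already holds for matrices and closed domains bounded by $n$
disjoint circles.
\end{theorem}

\begin{proof}
We begin with the upper bound. By Walsh's theorem \cite{Walsh1929} (see also
\cite{AhernSarason1967}), the real parts of functions in $\Rat(X)$, together
with one function $\log\abs{z-a}$ for each bounded component of
$\C\setminus X$, where $a$ lies in that component, span a dense subspace of
$C(\partial X,\R)$. Thus the closure of
\[
 \mathcal S=\{\re f|_{\partial X}:f\in\Rat(X)\}
\]
has codimension at most $n-1$.

Suppose that $\M_X(T)=1$. If $\re f\geq0$ on $\partial X$, then
$\re f\geq0$ on $X$, so $(I-f(T))(I+f(T))^{-1}$ is a contraction. This means
that $\re f(T)\geq0$. Hence $\phi(\re f)=\re f(T)$ is a well-defined unital
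positive map on $\mathcal S$. Since $f(T)=\phi(\re f)+i\phi(\im f)$, Theorem
\ref{thm:positive} gives
\[
 \Mcb_X(T)\leq4\cdot10^4\sqrt{n+1}.
\]

For the lower bound, let $r>0$ be small and take
\[
 X=\{\abs z\leq1/r\}\setminus\bigcup_{j=1}^{n-1}\{\abs{z-j}<r\}.
\]
Put $h_j(z)=r/(z-j)$ for $j<n$ and $h_n(z)=rz$. On $X$ these functions have
modulus at most $1$, and at each point all but one have modulus at most
$2nr$. Thus $\sum_j\abs{h_j}\leq1+2n^2r$ on $X$.

Splitting $f\in\Rat(X)$ into partial fractions according to the location of
its poles gives, in the interior of $X$,
\[
 f=a_0+\sum_{j=1}^n\sum_{k\geq1}a_{jk}h_j^k.
\]
Here $a_{jk}$ is a Fourier coefficient of $f$ on the circle $\abs{h_j}=1$, so
$\abs{a_{jk}}\leq\norm f_X$. It follows that
\begin{equation}\label{eq:Laurent}
 \abs{f(z)-a_0}\leq\norm f_X\sum_{j=1}^n
 \frac{\abs{h_j(z)}}{1-\abs{h_j(z)}}.
\end{equation}

Fix $0<s<1/2$ so small that $\varepsilon=s/(1-2s)<1/(9n)$. Set
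\[
 z_0=0,\qquad z_j=j+r/s\quad(1\leq j<n),\qquad z_n=s/r.
\]
These points lie in the interior of $X$ when $r$ is small. We have
$h_j(z_j)=s$, while $h_j(z_k)\to0$ as $r\to0$ for $0\leq k\leq n$ and
$k\neq j$. By \eqref{eq:Laurent},
\[
 d(z_j,z_0)\leq\frac s{1-s}+o(1)\leq\varepsilon
\]
for all sufficiently small $r$. Apply Proposition \ref{prop:construction}
with $\varepsilon_j=\varepsilon$ and the functions $h_j/(1+2n^2r)$, and let
$r\to0$. This gives
\[
 \mathfrak K_n\geq
 \frac{1-3\sqrt{n\varepsilon}}{\sqrt{2n}}\,n(1-2s).
\]
As $s\to0$, the right-hand side tends to $\sqrt{n/2}$.
\end{proof}

\end{document}
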